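\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\db}{\bar{\partial}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{\Large\bf A Short Proof of the Triplectic Bi-Darboux Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the bi-Darboux Theorem of Batalin and Bering: the two
Poisson brackets of a triplectic supermanifold have common Darboux coordinates
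exactly when a certain matrix of brackets factorizes. Even and odd brackets are
treated together. The positions are found by one linear change and two shifts.
The bi-Poincar\'e Lemma behind the last shift is proved by applying a
Poincar\'e Lemma twice and extracting a Fourier coefficient. This works for
smooth coefficients. For formal power series, the setting of the original
lemma, an induction of a few lines is enough.
\end{abstract}

\begin{quote}
MSC number(s): 53D17; 58A50; 58J10.
\end{quote}

\tableofcontents

\section{Introduction}

A {\em triplectic} supermanifold carries two compatible Poisson brackets, both
even or both odd, whose Casimirs are in involution and together make up two
thirds of a coordinate system. The even case belongs to bi-Hamiltonian geometry
\cite{gz}. The odd case underlies $Sp(2)$-symmetric quantization \cite{bms}.

Each bracket has Darboux coordinates, and one asks when a single coordinate
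system serves both. Grigoriev and Semikhatov \cite{gs1,gs2} stated the answer,
a factorization condition, and Batalin and Bering \cite{bb} supplied a proof.
That proof describes all admissible coordinate changes by generating functions.
It then invokes a bi-Poincar\'e Lemma, obtained by decomposing polynomial forms
into irreducible representations of $sl(2,\C)$ and estimating the eigenvalues
of a Casimir operator.\footnote{Lemma A.1 of \cite{bb} concerns formal power
series, while the theorem is phrased for smooth functions. The difference is
real, see Subsection~\ref{secstatement}. We prove the smooth statement.}

Without odd variables, and for even brackets, sufficiency of the condition also
follows from Turiel's theory of Veronese webs: a smooth Kronecker pencil with a
flat web is locally determined by that web \cite[Theorem 3.2]{turiel}, see also
\cite{panasyuk}. Close relatives of the bi-Poincar\'e Lemma give local
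potentials for hypercomplex \cite{bs} and para-hypercomplex \cite{itz} metrics
with torsion.

Our purpose is to prove the full theorem by elementary means. We use no
generating functions, no representation theory, no web theory and no general
existence theorem for systems of partial differential equations. Apart from the
inverse function theorem and Fourier series, the only inputs are the two
classical formulas recalled in Subsection~\ref{secnotation}.

Several ideas are borrowed. The auxiliary variables $\eta_i$, the objects $d^a$
and $\beta^a$, and the plan of first normalizing the matrix $E$ and then
shifting the positions come from \cite{bb}. Comparing primitives that are
holomorphic on two halves of a Riemann sphere is the usual mechanism of the
Penrose transform; see \cite{bs} for a twistor argument of similar purpose and
\cite{eastwood} for split signature. The induction in Lemma~\ref{lemmaD} is
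that of Dolbeault and Grothendieck \cite[Section 2.3]{hormander}. The Fourier
modes of ray integrals in Lemma~\ref{lemmaK} are a familiar tool in tomography
\cite{abk,novikov}. The induction in Subsection~\ref{secformal} is a staircase
argument of the kind used in bi-Hamiltonian cohomology
\cite[Lemma 4.4]{lz}. Our contribution is to combine them into a short proof.

Section~\ref{secpoisson} fixes the definitions, and Section~\ref{sectheorem}
states the theorem. Section~\ref{secclosed} draws the needed consequences of
the Jacobi identity. The theorem is proved in Section~\ref{secproof}, and the
bi-Poincar\'e Lemma in Appendix~\ref{app}.

\subsection{Notation and Standard Facts}
\label{secnotation}

The prefix ``super'' is mostly omitted, and $\eps(f)$ is the Grassmann parity
of $f$. Functions are smooth. We work near a point, taken as the origin of the
coordinates, and shrink its neighborhood as needed. Derivatives act from the
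left unless stated otherwise. A {\em form} is a polynomial in auxiliary
variables $\eta_1,\dots,\eta_n$ with functions as coefficients, and its
{\em degree} is its degree in $\eta$. Signs are governed by parity alone.

\medskip\noindent
{\em Poincar\'e Lemma.} Let $d=\eta_i\,\partial/\partial x_i$ with
$\eps(\eta_i)=\eps(x_i)+1$. A $d$-closed form $\omega$ of positive degree,
possibly depending on parameters, is $d$-exact:
\[
\omega=d\int_0^1\Big(x_i\pd{\omega}{\eta_i}\Big)(tx,t\eta)\,\frac{\dd t}{t}\,.
\]

\noindent
{\em Cauchy--Pompeiu formula} \cite[Section 1.2]{hormander}. For
$g\in C_c^\infty(\C)$ and area measure $\dd A$,
\begin{equation}
\pd{}{\bar z}\int_{\C}\frac{g(z-w)}{\pi w}\,\dd A(w)=g(z)\,.
\label{cauchy}
\end{equation}

\section{Bi-Poisson Structure}
\label{secpoisson}

\subsection{Triplectic Manifolds}

Let $\cM$ have dimension $3n$, and let $\{\cdot,\cdot\}^a$, $a\in\{1,2\}$, be
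Poisson brackets on $\cM$ of the same parity $\eps\in\{0,1\}$. Each is thus a
biderivation, and a Lie superbracket for the shifted parity $\eps(f)+\eps$.

\begin{definition}
The manifold $\cM$ is {\bf triplectic} if the following holds.
\begin{enumerate}
\item Every linear combination of the two brackets is a Poisson bracket.
\item Both brackets have rank $2n$. Locally, the Casimirs of the second bracket
are then the functions of $n$ independent Casimirs $p_i$, and those of the
first bracket are the functions of $n$ independent Casimirs $c_i$.
\item The brackets are jointly non-degenerate: the $2n$ functions $p_i,c_i$
are independent.\footnote{This is the form in which the condition is used in
\cite[Subsection 2.5]{bb}, where these functions are the base coordinates of a
fiber bundle.}
\item The Casimirs are mutually involutive: all brackets among the $p_i$ and
$c_i$ vanish.
\end{enumerate}
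\end{definition}

\begin{definition}
Coordinates $(q,p,c)$ are {\bf bi-Darboux} if the only non-zero brackets among
them are, up to the order of the entries,
$\{q^i,p_j\}^1=\delta^i_j=\{q^i,c_j\}^2$.
\end{definition}

\subsection{Adapted Coordinates and the $E$ Matrix}

\begin{definition}
Coordinates $(q,p,c)$, with $p$ and $c$ Casimirs as above, are {\bf adapted} if
$\{q^i,p_j\}^1=\delta^i_j$. In adapted coordinates we put
\begin{equation}
E^i{}_j:=\{q^i,c_j\}^2\,.
\end{equation}
\end{definition}

Adapted coordinates exist. Indeed, the vector fields $\{p_j,\cdot\}^1$ commute,
annihilate $p$ and $c$, and are independent. They therefore frame the fibers of
the map $(p,c)$. The dual coframe is closed along the fibers, and its
primitives are the $q^i$, up to sign. The coordinates used in \cite{bb} are the
adapted ones that also satisfy $\{q^i,q^j\}^1=0$; we do not require this.

The matrix $E$ is invertible, because the second bracket has rank $2n$, has the
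$p_i$ as Casimirs, and vanishes on pairs of $c$'s.

\section{Bi-Darboux Theorem}
\label{sectheorem}

\begin{theorem}[Bi-Darboux Theorem, {\cite[Theorem 3.2]{bb}}]
\label{main}
Let $(q,p,c)$ be adapted coordinates around a point of a triplectic manifold,
with even or odd brackets. Bi-Darboux coordinates exist near this point if and
only if, near this point,
\begin{equation}
E^i{}_j=P^i{}_k(p)\,C^k{}_j(c)
\label{fact}
\end{equation}
for some $n\times n$ matrices $P(p)$ and $C(c)$.
\end{theorem}

\section{Closedness Conditions}
\label{secclosed}

Fix adapted coordinates. Adjoin variables $\eta_i$ of parity $\eps(p_i)+1$ as
Casimirs of both brackets, and define
\begin{equation}
Q:=\eta_iq^i\,,\qquad d^a:=\{Q,\cdot\}^a\,,\qquad
\beta^a:=\tfrac12\{Q,Q\}^a\,.
\end{equation}
Here $\eps(Q)=\eps+1$, so the $d^a$ are odd derivations. The $(i,j)$ and $(j,i)$
terms of $\{Q,Q\}^a$ are equal, so $\beta^a=0$ if and only if all
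$\{q^i,q^j\}^a$ vanish.

Let $\cF$ be the algebra of forms that do not depend on $q$. Both brackets
vanish on $\cF\times\cF$, and on $\cF$ we have
\begin{equation}
d^1=\eta_i\pd{}{p_i}\,,\qquad d^2=\eta_iE^i{}_j\pd{}{c_j}\,.
\end{equation}

\begin{lemma}
\label{lemmaclosed}
The matrix $E$ and the forms $\beta^a$ do not depend on $q$. For
$a,b\in\{1,2\}$,
\begin{equation}
d^ad^b+d^bd^a=0\quad\text{on }\cF\,,\qquad\qquad d^a\beta^b+d^b\beta^a=0\,.
\label{closed}
\end{equation}
\end{lemma}

\begin{proof}
Consider the Poisson bracket
$\{\cdot,\cdot\}_t:=\{\cdot,\cdot\}^1+t\{\cdot,\cdot\}^2$. The Hamiltonian
vector field $\{p_k,\cdot\}_t=\pm\partial/\partial q^k$ is a derivation of this
bracket and sends coordinates to constants. Hence it annihilates the bracket of
any two coordinates, for every $t$. This is the first claim.

Since $Q$ is odd for the shifted parity, the Jacobi identity gives
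\[
\{Q,\{Q,f\}_t\}_t=\tfrac12\{\{Q,Q\}_t,f\}_t\,,\qquad \{Q,\{Q,Q\}_t\}_t=0\,.
\]
If $f\in\cF$, the first expression vanishes, because $\{Q,Q\}_t\in\cF$.
Comparing powers of $t$ gives \eqref{closed}.
\end{proof}

\begin{observation}
\label{obsshift}
Let $\gamma=\eta_i\gamma^i(p,c)$ have parity $\eps+1$. The shift
$q^i\to q^i-\gamma^i$ keeps the coordinates adapted, does not change $E$, and
replaces $\beta^a$ by
\[
\tfrac12\{Q-\gamma,Q-\gamma\}^a=\beta^a-d^a\gamma\,.
\]
\end{observation}

\section{Proof of Bi-Darboux Theorem}
\label{secproof}

\subsection{Necessity}

Let $(q',p',c')$ be bi-Darboux coordinates. By the Casimir property,
$p'=p'(p)$ and $c'=c'(c)$, with invertible Jacobi matrices. The operators
$\{\cdot,p'_k\}^1$ and $\{\cdot,c'_k\}^2$ coincide, since each is the right
derivative with respect to $q'^k$. Applying them to $q^i$ gives
\[
\pd{p'_k}{p_i}=E^i{}_j\,\pd{c'_k}{c_j}\,,
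\]
which is a factorization \eqref{fact}.

\subsection{Sufficiency: Normalizing $E$}

Assume \eqref{fact}. Then $E(p,c)=E(p,0)E(0,0)^{-1}E(0,c)$. We may therefore
take $P=E(p,0)$ and $C=E(0,0)^{-1}E(0,c)$, which are invertible and have
entries of definite parity. Consider the one-forms
\begin{equation}
\varphi_k:=\eta_iP^i{}_k(p)=(d^2c_j)\,(C^{-1})^j{}_k(c)\,.
\label{phi}
\end{equation}
The first expression shows that $d^2\varphi_k=0$. The second shows that
$d^1\varphi_k=0$, because $d^1d^2c_j=-d^2d^1c_j=0$.

By the first expression, $\varphi_k$ is thus a closed one-form in the variables
$p$. By the second, it is also a closed one-form in the variables $c$. Indeed,
as $E$ is invertible, the substitution $\dd c_j\mapsto d^2c_j$ embeds the
de~Rham complex of the variables $c$ into $(\cF,d^2)$. The Poincar\'e Lemma now
gives functions $p'_k(p)$ and $c'_k(c)$ with
\[
\pd{p'_k}{p_i}=P^i{}_k\,,\qquad \pd{c'_k}{c_j}=(C^{-1})^j{}_k\,.
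\]
Put $q'^k:=(P^{-1})^k{}_i\,q^i$. Then $(q',p',c')$ is a coordinate system, and
\[
\{q'^k,p'_l\}^1=(P^{-1}P)^k{}_l=\delta^k_l\,,\qquad
\{q'^k,c'_l\}^2=(P^{-1}EC^{-1})^k{}_l=\delta^k_l\,.
\]
These coordinates are adapted and have $E=1$. We use them from now on and drop
the primes. Thus $\eps(c_i)=\eps(p_i)$, and $d^2=\eta_i\,\partial/\partial c_i$
on $\cF$.

\subsection{Sufficiency: Two Shifts}

By \eqref{closed}, $d^1\beta^1=0$. Hence $\beta^1=d^1\gamma$ for a one-form
$\gamma\in\cF$, and the shift by $\gamma$ achieves $\beta^1=0$, see
Observation~\ref{obsshift}.

In the shifted coordinates, \eqref{closed} says that
$d^1\beta^2=d^2\beta^2=0$. The bi-Poincar\'e Lemma~\ref{lemmabi} gives
$\beta^2=d^2d^1B$ for a function $B(p,c)$, which we may take of parity $\eps$.
The shift by $d^1B$ preserves $\beta^1=0$ and achieves $\beta^2=0$. All
$\{q^i,q^j\}^a$ now vanish and $E=1$, so the coordinates are bi-Darboux. \qed

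\appendix
\section{Bi-Poincar\'e Lemma}
\label{app}

\subsection{Statement}
\label{secstatement}

Let $\eps(p_i)=\eps(c_i)=\eps(\eta_i)+1$, and let
$d^1=\eta_i\,\partial/\partial p_i$ and $d^2=\eta_i\,\partial/\partial c_i$.

\begin{lemma}[Bi-Poincar\'e Lemma]
\label{lemmabi}
Let $\beta$ be a smooth real form of degree $k\ge2$ with
$d^1\beta=d^2\beta=0$. Then $\beta=d^2d^1B$ near the origin, for a smooth real
form $B$ of degree $k-2$.
\end{lemma}

For $n=2$ and even $p,c$, every two-form $F\eta_1\eta_2$ satisfies the
hypothesis. The lemma then asserts that the ultrahyperbolic equation
$(\partial_{c_1}\partial_{p_2}-\partial_{c_2}\partial_{p_1})B=F$ is locally
solvable for every smooth $F$. Some analysis is therefore unavoidable in the
smooth case. All of it is contained in Lemma~\ref{lemmaK}.

\subsection{The Differential $D$}

Allow complex coefficients, put $z_j:=p_j+\I c_j$, and define
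\[
\partial:=\eta_j\pd{}{z_j}=\tfrac12(d^1-\I d^2)\,,\qquad
\db:=\eta_j\pd{}{\bar z_j}=\tfrac12(d^1+\I d^2)\,.
\]
For $\lambda$ on the unit circle, let
\[
D:=\db+\lambda\partial=\eta_jL_j\,,\qquad
L_j:=\pd{}{\bar z_j}+\lambda\pd{}{z_j}\,.
\]
Then $DD=0$. A {\em family} is a form that depends smoothly on $(p,c,\lambda)$,
for $\lambda$ on the circle and $(p,c)$ in a neighborhood of the origin that is
independent of $\lambda$. Call a family, or a function of $\lambda$ and other
variables, {\em positive} if its Fourier series in $\lambda$ contains no
negative powers.

\begin{lemma}
\label{lemmaK}
Consider smooth functions $g$ of $z\in\C$, of $\lambda$ and of further
parameters, which vanish for $z$ outside a fixed compact set. There is a linear
operator $K$ taking them to smooth functions, such that
$(\partial_{\bar z}+\lambda\partial_z)Kg=g$. It preserves positivity and
commutes with derivatives in the further parameters.
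\end{lemma}

\begin{proof}
Suppressing $\lambda$ and the parameters in $g$, define
\[
G:=\int_0^\infty g(z-re^{\I\theta})\,\dd r=\sum_{m\in\Z}G_me^{\I m\theta}\,,
\qquad Kg:=2\sum_{k\ge0}\lambda^kG_{2k+1}\,.
\]
Since $G$ is smooth, the $G_m$ and all their derivatives decay faster than any
power of $m$, locally uniformly. So $Kg$ is smooth, and the last sentence of
the lemma is clear from the formula.

The fundamental theorem of calculus gives
$(e^{-\I\theta}\partial_{\bar z}+e^{\I\theta}\partial_z)G=g$. The right-hand
side is independent of $\theta$, so
$\partial_{\bar z}G_{2k+1}+\partial_zG_{2k-1}=0$ for $k\geq1$. The sum
therefore telescopes:
\[
(\partial_{\bar z}+\lambda\partial_z)Kg=2\,\partial_{\bar z}G_1\,.
\]
In polar coordinates $w=re^{\I\theta}$ we have
$2G_1=\int_\C g(z-w)\,\dd A(w)/(\pi w)$, and \eqref{cauchy} completes the proof.
\end{proof}

\begin{lemma}[Poincar\'e Lemma for $D$]
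\label{lemmaD}
A $D$-closed family $\omega$ of degree at least one equals $D\alpha$ near the
origin, for some family $\alpha$. If $\omega$ is positive, $\alpha$ can be
chosen positive.
\end{lemma}

\begin{proof}
We remove the variables $\eta_j$ one at a time, working on a polydisc. Fix $j$
(no sum over $j$ in this proof), and define an operator $K_j$ as follows.
\begin{itemize}
\item If $z_j$ is even, multiply by a cutoff function of $z_j$ alone, supported
in the $j$th disc and equal to $1$ near $0$, and apply $K$ in the variable
$z_j$. Then $L_jK_j=1$ on a smaller polydisc.
\item If $z_j$ is odd, multiply from the left by $\bar z_j$. Then
$L_jK_j+K_jL_j=1$.
\end{itemize}
For $u$ free of $\eta_j$, set
\[
h(u):=0\,,\qquad h(\eta_j^mu):=\eta_j^{m-1}K_ju\qquad(m\ge1)\,,
\]
where only $m=1$ occurs if $z_j$ is even. The operator $h$ is odd and involves
only the variables with index $j$, so it anticommutes with $\eta_iL_i$ for
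$i\ne j$. Hence $Dh+hD=\eta_jL_jh+h\eta_jL_j$. In both cases, on the smaller
polydisc, this gives
\[
(Dh+hD)(\eta_j^mu)=\eta_j^mu\quad(m\geq1)\,,\qquad (Dh+hD)u=K_jL_ju\,.
\]
Let $u$ be the part of $\omega$ that is free of $\eta_j$. Since $D\omega=0$,
\[
\omega-Dh\omega=u-K_jL_ju\,.
\]
This closed family contains neither $\eta_j$ nor any $\eta_i$ that was absent
from $\omega$. Repeat the step for $j=1,\dots,n$. The final remainder has
degree at least one but contains no $\eta$, so it is zero. Every operator used
preserves positivity.
\end{proof}

\subsection{Proof of Bi-Poincar\'e Lemma~\ref{lemmabi}}

Regard $\beta$ as a family that is constant in $\lambda$. It is positive and
$D$-closed, so Lemma~\ref{lemmaD} gives $\beta=D\alpha$ with
$\alpha=\sum_{m\ge0}\alpha_m\lambda^m$ of degree $k-1\geq1$. The constant term
of this equation is
\[
\beta=\db\alpha_0\,.
\]
Now conjugate the coefficients, leaving $p,c,\eta$ and the order of factors
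unchanged. This fixes $\beta$, interchanges $\partial$ and $\db$, and inverts
$\lambda$. Hence $\beta=D(\lambda^{-1}\bar\alpha)$ as well, and
Lemma~\ref{lemmaD} gives a family $f=\sum_{m\in\Z}f_m\lambda^m$ with
\[
\alpha-\lambda^{-1}\bar\alpha=Df\,.
\]
As $\lambda^{-1}\bar\alpha$ contains only negative powers of $\lambda$, the
constant term here is $\alpha_0=\db f_0+\partial f_{-1}$. Therefore
\[
\beta=\db\partial f_{-1}=\tfrac{\I}{2}\,d^2d^1f_{-1}\,,
\]
and we take $B$ to be the real part of $\frac{\I}{2}f_{-1}$. \qed

\subsection{Formal and Analytic Coefficients}
\label{secformal}

The proof of Theorem~\ref{main} is now complete. We add that the theorem also
holds with formal or with real-analytic coefficients throughout.
Sections~\ref{secpoisson}--\ref{secproof} apply unchanged, so only
Lemma~\ref{lemmabi} needs comment.

\medskip\noindent
{\em Formal power series.} This is Lemma A.1 of \cite{bb}, and the following
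induction replaces the whole appendix. The $d^a$ are homogeneous in $p$ and in
$c$, so we may assume that $\beta$ is homogeneous too, of degree $m$ in $c$.
Write $\beta=d^1\alpha$ with $\alpha$ of degree $m$ in $c$. The form
$d^2\alpha$ is closed under both differentials. It has degree $m-1$ in $c$, and
vanishes if $m=0$. By induction on $m$, $d^2\alpha=d^2d^1B'$. The Poincar\'e
Lemma for $d^2$ then gives $\alpha-d^1B'=-d^2B$, whence $\beta=d^2d^1B$. Only
one homogeneous component of $B$ contributes, so the solutions for the
components of a power series can be added.

\medskip\noindent
{\em Real-analytic functions.} Treat $z_j$ and $\bar z_j$ as independent
complex variables, and use families holomorphic in them. In place of the cutoff
and Lemma~\ref{lemmaK}, take
\[
(Kg)(z,\bar z):=\bar z\int_0^1g\big(z-t\lambda\bar z,\,(1-t)\bar z\big)\,\dd t\,.
\]
This integrates $g$ along the lines of the vector field
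$\partial_{\bar z}+\lambda\partial_z$, so it is a right inverse of that
operator on a smaller polydisc. It also preserves positivity. The rest of the
proof is the same.

\end{document}
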